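# Exact measurement-induced nonlocality in anisotropic XY chains of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement-induced nonlocality (MIN) is the largest global disturbance caused by a measurement that leaves the measured subsystem unchanged. We derive exact formulas for the geometric and entropic MIN between a spin or block with nondegenerate reduced state and the rest of a thermal XY chain of any length. At zero field, where the reduced state of a spin is degenerate, we solve the optimization for an end spin. For a spin in the infinite chain at nonzero field, we prove that weak heating raises the entropic MIN above the critical field and lowers it below, for every anisotropy. At the critical field the sign changes at a unique anisotropy. For long blocks of the thermal XX chain, the entropic MIN approaches the entire mutual information.

## I. INTRODUCTION

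A local measurement can change a composite quantum state without changing either of its marginals. Luo and Fu [1] used this effect to define the geometric MIN, and an entropic version was introduced in Refs. [2,3]. Both are hard to evaluate in large systems. The states involved have exponentially large dimension, and a degenerate marginal also requires an optimization over measurements.

Chen, Xie and Xi [4] plotted both quantities for an XY chain of two spins. They observed that heating can increase the MIN, and that the geometric MIN revives as a function of the field when the anisotropy exceeds an undetermined threshold. Other studies of MIN [5] and discord [6] treat the infinite chain, but reduce it to a pair of spins.

The closest many-body results concern fermions. Gigena and Rossignoli [7] studied the entropy produced by measuring one mode. Han, Meir and Sela [8] expressed its Rényi moments through dynamical charge correlations and found low-temperature power laws in impurity models. They computed the von Neumann quantity by diagonalizing the two Gaussian conditional states. The relation of Klich and Levitov [9] between entropy and counting statistics has been applied to measured fermions in Ref. [10], and counting polynomials of conditional Slater determinants appear in Ref. [11].

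Here we combine a Klich–Levitov type integral with a determinant identity that eliminates the conditional states. The result needs no conserved charge and involves only a matrix of the size of the measured region. This lets us pass from two spins to any length and decide analytically when weak heating increases the MIN. Section II gives the definitions and the model, Section III the results and proofs, and Section IV a summary.

## II. FORMALISM FOR MIN AND THE MODEL

Let $A$ be the measured subsystem and $R$ the rest. The two versions of MIN are

$$N^s=\max_\Pi\|\rho-\Pi(\rho)\|_2^2,\qquad N^v=\max_\Pi S[\Pi(\rho)]-S(\rho).\tag{1}$$

The maxima run over rank-one projective measurements on $A$ that preserve $\rho^A$. Equivalently, $N^v=I(\rho)-\min_\Pi I[\Pi(\rho)]$, where $I$ is the mutual information.

We use natural logarithms and set $k_B=1$. The binary entropy is $H_2$, and the binary relative entropy is

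$$d(p\|p')=p\ln\frac p{p'}+(1-p)\ln\frac{1-p}{1-p'}\le\frac{(p-p')^2}{p'(1-p')}.\tag{2}$$

We take $\rho\propto e^{-\beta\hat H}$, with $\beta=1/T$, for the open chain

$$\hat H=\frac J2\sum_{j=1}^{L-1}\big[(1+\gamma)\sigma^x_j\sigma^x_{j+1}+(1-\gamma)\sigma^y_j\sigma^y_{j+1}\big]+\frac B2\sum_{j=1}^L\sigma^z_j.\tag{3}$$

Here $J>0$, $B\ge0$ and $0\le\gamma\le1$. The model of Ref. [4] is the case $L=2$.

Introduce the Majorana operators $a_j=\sigma^x_j\prod_{i<j}\sigma^z_i$ and $b_j=\sigma^y_j\prod_{i<j}\sigma^z_i$ [12], and write $\chi=(a_1,\dots,a_L,b_1,\dots,b_L)$. Then

$$\hat H=\frac14\sum_{r,r'}h_{rr'}\chi_r\chi_{r'},\qquad h=\begin{pmatrix}0&-iM\\ iM^T&0\end{pmatrix}.\tag{4}$$

The matrix $M$ is tridiagonal, with $M_{jj}=B$, $M_{j+1,j}=-J(1+\gamma)$ and $M_{j,j+1}=-J(1-\gamma)$. Its singular value decomposition is $M=U\varepsilon V^T$. The state $\rho$ is Gaussian, and its covariance matrix $G_{rr'}=\langle\chi_r\chi_{r'}\rangle-\delta_{rr'}$ equals $\tanh(\beta h/2)$.

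We use three standard facts about Gaussian states [13,14].

(a) If the covariance matrix has eigenvalues $\pm\nu_l$, the entropy is $\sum_lH_2[(1+\nu_l)/2]$ and the purity is $\prod_l(1+\nu_l^2)/2$.

(b) A block $A$ of $\ell$ consecutive spins is in the Gaussian state given by the submatrix $G_A$. After a real orthogonal change of its Majorana operators, $\rho^A=\prod_l(1+i\lambda_l\tilde a_l\tilde b_l)/2$. The projectors

$$\Pi_s=\prod_l\frac{1+is_l\tilde a_l\tilde b_l}2,\qquad s\in\{\pm1\}^\ell,$$

therefore form an admissible measurement, which we call the normal-mode measurement. Its probabilities are $p_s=\prod_l(1+s_l\lambda_l)/2$. In this basis $\Pi_s$ has covariance matrix $E_s=\bigoplus_ls_l\sigma^y$, so $E_s^2=1$.

(c) The state after outcome $s$ is Gaussian, with covariance matrix $E_s\oplus G_s$, where

$$G_s=G_R-G_{RA}(E_s+G_A)^{-1}G_{AR}.\tag{5}$$

This also holds when $A$ denotes any $2\ell$ orthonormal real combinations of Majorana operators. The inverse exists because $\|G\|<1$.

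## III. MIN IN THE XY CHAIN OF ARBITRARY LENGTH

### A. Both MINs from one determinant

Define

$$K(x)=\frac1{4\sinh^2(x/2)},\qquad G(x)=\tanh\frac{\beta h+x}2,\qquad D_s(x)=4^{-\ell}\det[1+E_sG(x)_A].\tag{6}$$

The determinant has size $2\ell$, and $D_s(0)=p_s^2$.

**Theorem 1.** *For every $L$ and $T>0$, the normal-mode measurement satisfies*

$$\|\rho-\Pi(\rho)\|_2^2=\operatorname{Tr}\rho^2\,\Big[1-\sum_sD_s(i\pi/2)\Big],\tag{7}$$

$$S[\Pi(\rho)]-S(\rho)=S(\rho^A)+\int_0^\infty K(x)\sum_sp_s\ln\frac{D_s(x)}{p_s^2}\,dx.\tag{8}$$

*These equal $N^s$ and $N^v$ when $\rho^A$ is nondegenerate, and are lower bounds otherwise. For real $x$,*

$$\big|\ln[D_s(x)/p_s^2]\big|\le\ell x^2.\tag{9}$$

*Proof.* Put $c=\cosh(x/2)$ and $c'=\sinh(x/2)$. For any covariance matrix let

$$\Phi_G(x)=\det(c+c'G)=\prod_l\big[1+(1-\nu_l^2)c'^2\big].$$

The corresponding Gaussian state obeys

$$\operatorname{Tr}\rho^2=\Phi_G(i\pi/2),\qquad S(\rho)=\int_0^\infty K\ln\Phi_G\,dx.\tag{10}$$

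The first identity follows directly from (a). The second is a form of the Klich–Levitov integral. To check it, substitute $z=\coth(x/2)$. One factor of $\Phi_G$ then contributes

$$\frac12\int_1^\infty\ln\frac{z^2-\nu^2}{z^2-1}\,dz .$$

This vanishes at $\nu=1$ and has derivative $-\operatorname{artanh}\nu$, so it equals $H_2[(1+\nu)/2]$.

The main step is the identity

$$\Phi_{G_s}(x)=\Phi_G(x)\,D_s(x)/p_s^2.\tag{11}$$

Write $E=E_s$ and $W=c+c'G$. The matrix $W$ is invertible for real $x$ and for $x=i\pi/2$, and $G(x)W=c'+cG$. Consider

$$Y=\begin{pmatrix}E+G_A&G_{AR}\\ c'G_{RA}&c+c'G_R\end{pmatrix}.$$

Taking the Schur complement and using (5) gives $\det Y=\det(E+G_A)\,\Phi_{G_s}$.

For a second evaluation, let $Q$ select the rows belonging to $A$. The upper rows of $Y$ are $EQ+QG$, and the lower rows are those of $W$. Since $E^2=1$,

$$(c+c'E)(EQ+QG)=[EQ+QG(x)]\,W.$$

Hence

$$\begin{pmatrix}c+c'E&0\\0&1\end{pmatrix}Y=\begin{pmatrix}E+G(x)_A&G(x)_{AR}\\0&1\end{pmatrix}W.$$

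As $\det(c+c'E)=(c^2-c'^2)^\ell=1$, we get $\det Y=\det[E+G(x)_A]\,\Phi_G$. Comparing the two evaluations proves (11).

The conditional states $\rho_s$ have orthogonal supports, so

$$\|\rho-\Pi(\rho)\|_2^2=\operatorname{Tr}\rho^2-\sum_sp_s^2\operatorname{Tr}\rho_s^2,\qquad S[\Pi(\rho)]=S(\rho^A)+\sum_sp_sS(\rho_s).$$

Inserting (10) and (11) gives (7) and (8). If $\rho^A$ is nondegenerate, no other measurement is admissible.

Finally, (5) gives

$$G-(E\oplus G_s)=\begin{pmatrix}E+G_A\\G_{RA}\end{pmatrix}(E+G_A)^{-1}\begin{pmatrix}E+G_A&G_{AR}\end{pmatrix}-(2E\oplus0),$$

which has rank at most $4\ell$. The eigenvalue counting functions of $G$ and $E\oplus G_s$ therefore differ by at most $4\ell$.

Now $\ln\Phi_G=\frac12\operatorname{Tr}\varphi(G)$ with $\varphi(\nu)=\ln[1+(1-\nu^2)c'^2]$. This function vanishes at $\pm1$, and its total variation on $[-1,1]$ is $4\ln c\le x^2/2$. Integration by parts gives $|\ln\Phi_{G_s}-\ln\Phi_G|\le\ell x^2$, which is (9). ∎

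The proof also covers site-dependent couplings and fields. In that family $\rho^A$ is nondegenerate for almost all parameters, because its discriminant is analytic and is nonzero for decoupled spins in generic fields.

### B. One spin and the rest of the chain

Let $A$ be spin $j$. Since $G(x)=(\sinh\beta h+\sinh x)/(\cosh\beta h+\cosh x)$, we have

$$G(x)_A=\begin{pmatrix}u_a&-iq\\ iq&u_b\end{pmatrix},\qquad (u_a,u_b,q)=\sum_l\frac{\big(U_{jl}^2\sinh x,\ V_{jl}^2\sinh x,\ U_{jl}V_{jl}\sinh\beta\varepsilon_l\big)}{\cosh\beta\varepsilon_l+\cosh x}.\tag{12}$$

Thus $4D_\pm=(1\pm q)^2-u_au_b$. The magnetization is $m(T)=-\langle\sigma_j^z\rangle=q(0)$. Whenever $m\ne0$, Theorem 1 gives

$$N^s=\tfrac12\operatorname{Tr}\rho^2\,\big[1-m(T/2)^2-\alpha_a\alpha_b\big],\tag{13}$$

$$N^v=H_2\Big(\frac{1+m}2\Big)+\sum_\pm\frac{1\pm m}2\int_0^\infty K\ln\frac{(1\pm q)^2-u_au_b}{(1\pm m)^2}\,dx,\tag{14}$$

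where $\alpha_a=\sum_lU_{jl}^2\operatorname{sech}\beta\varepsilon_l$ and $\alpha_b=\sum_lV_{jl}^2\operatorname{sech}\beta\varepsilon_l$. Equation (13) can also be obtained by applying Wick's theorem to the second Rényi relation of Ref. [8].

The magnetization is analytic in $B$ and tends to 1 as $B\to\infty$. At fixed $L,j,\gamma,T$, the condition $m\ne0$ therefore excludes only finitely many fields.

The two measures scale differently with length. Since $\|M\|\le B+2J$,

$$N^s\le\operatorname{Tr}\rho^2\le\Big(\frac{1+\theta^2}2\Big)^L,\qquad\theta=\tanh\frac{\beta(B+2J)}2<1.\tag{15}$$

At any $T>0$ the geometric MIN thus vanishes exponentially in $L$.

The revival seen in Ref. [4] comes from a level crossing. In a unique ground state, $N^s=(1-m^2)/2$ and $N^v=H_2[(1+m)/2]$, so the two measures rise and fall together. At a crossing of two ground states of opposite parity $\prod_j\sigma_j^z$, the state is their equal mixture. If $m\neq0$, the measurement is along $z$ and preserves parity, which gives

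$$N^s=\tfrac14(N^s_++N^s_-),\qquad N^v=\tfrac12(N^v_++N^v_-).$$

Only $N^s$ can fall below both of its one-sided limits.

For $L=2$ and $0<\gamma<1$, the values of $N^s$ below, at and above $B=J\sqrt{1-\gamma^2}$ are

$$\frac12,\qquad\frac{1+\gamma^2}8,\qquad\frac{J^2\gamma^2}{2(B^2+J^2\gamma^2)}.$$

The zero-temperature revival therefore occurs exactly when $\gamma>1/\sqrt3$. The large-field decay, described as exponential in Ref. [4], is $B^{-2}$.

### C. Optimization at zero field

At $B=0$ every spin is maximally mixed, so every measurement axis $\mathbf e$ is admissible. A tilted measurement is not Gaussian. For an end spin it becomes Gaussian after adding one spin, a device known from fermion Hamiltonians with linear terms [15].

**Theorem 2.** *Let $B=0$, $j=1$ and $\tau=\tanh(x/2)$. Measuring $\mathbf e\cdot\boldsymbol\sigma_1$ gives*

$$\|\rho-\Pi(\rho)\|_2^2=\tfrac12\operatorname{Tr}\rho^2\,\big(1-e_x^2\alpha_a-e_y^2\alpha_b-e_z^2\alpha_a\alpha_b\big),\tag{16}$$

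$$S[\Pi(\rho)]-S(\rho)=\ln2+\int_0^\infty K\ln\big(1-e_x^2\tau u_a-e_y^2\tau u_b-e_z^2u_au_b\big)\,dx.\tag{17}$$

*The $z$ axis maximizes both expressions. Hence (13) and (14) remain valid, and $N^v$ is nonincreasing in $T$.*

*Proof.* Add a decoupled, maximally mixed spin 0 and start the Jordan–Wigner string there. Consider

$$O=\sigma_0^x(e_x\sigma_1^x+e_y\sigma_1^y)+e_z\sigma_1^z=-i(e_xb_0a_1+e_yb_0b_1+e_za_1b_1).$$

In the sector $\sigma_0^x=1$ this is $\mathbf e\cdot\boldsymbol\sigma_1$. In the other sector it is the conjugate of that operator by the chain parity, which commutes with $\rho$. Measuring $O$ therefore gives the same entropy increase, and the same ratio of geometric disturbance to purity, as measuring $\mathbf e\cdot\boldsymbol\sigma_1$.

Every unit bivector in three dimensions is the wedge product of two orthonormal vectors. Thus $O=i\tilde a\tilde b$ for orthonormal combinations of $b_0,a_1,b_1$, and the proof of Theorem 1 applies to this mode.

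At $B=0$, conjugation by $\operatorname{diag}[(-1)^j]$ reverses the sign of $M$, so $q=0$. The compression of $G(x)$ to $b_0,a_1,b_1$ is then $\operatorname{diag}(\tau,u_a,u_b)$. Its further compression to $\tilde a,\tilde b$ is symmetric, and by the Cauchy–Binet formula has determinant

$$\Omega=e_x^2\tau u_a+e_y^2\tau u_b+e_z^2u_au_b.$$

So $D_\pm=(1-\Omega)/4$, which gives (16) and (17).

We have $0<\alpha_a,\alpha_b\le1$, and (12) gives $0<u_a,u_b\le\tau$ for $x>0$. The $z$ axis is therefore optimal. Both $u_a$ and $u_b$ are nondecreasing in $T$, which proves the last claim. ∎

### D. The infinite chain and the effect of heating

Let $B>0$, and let both ends of the chain recede from spin $j$. Write $\langle\cdot\rangle_k=\pi^{-1}\int_0^\pi(\cdot)\,dk$ and $f(y)=1/(1+e^y)$, and define

$$\xi_k=B-2J\cos k,\qquad\varepsilon_k=\sqrt{\xi_k^2+4J^2\gamma^2\sin^2k},\qquad w_k=\xi_k/\varepsilon_k,$$

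$$n(x)=\Big\langle\frac{1+w_k}2f(\beta\varepsilon_k-x)+\frac{1-w_k}2f(-\beta\varepsilon_k-x)\Big\rangle_k,\qquad n=n(0).\tag{18}$$

**Theorem 3.** *For $B>0$ and $T>0$, the entropic MIN of the spin converges to*

$$N^v_\infty(T)=H_2(n)-\int_{-\infty}^{\infty}\frac{d\big(n\,\|\,n(x)\big)}{4\sinh^2(x/2)}\,dx.\tag{19}$$

*Proof.* The matrix $h$ has finite range and bounded norm. By polynomial approximation, the local entries of $G(x)$ converge to their translation-invariant values. In this limit $u_a=u_b=u$ and $n(\pm x)=(1-q\pm u)/2$. Hence

$$D_-=n(x)\,n(-x),\qquad D_+=[1-n(x)][1-n(-x)].$$

The limiting magnetization is $\langle w_k\tanh(\beta\varepsilon_k/2)\rangle_k$. It vanishes at $B=0$, and its integrand increases strictly with $B$. It is therefore positive, so (14) applies to all sufficiently long chains. The bound (9) justifies dominated convergence in (14), which gives (19). ∎

For $\gamma=0$, $n(x)$ is the probability that the spin points up when the uniform field is $B-xT$. One magnetization curve at fixed temperature thus determines the entropic MIN exactly.

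Put $m_0=\langle w_k\rangle_k$, $n_0=(1-m_0)/2$ and $\delta N(T)=N^v_\infty(T)-H_2(n_0)$.

**Theorem 4.** *Let $B>0$. As $T\to0$, $\delta N\to0$, with the following behavior.*

*(i) If $\gamma>0$ and $B\ne2J$, then*

$$\delta N=\big[2w_*\operatorname{artanh}m_0+o(1)\big]\,\langle e^{-\beta\varepsilon_k}\rangle_k.\tag{20}$$

*Here $w_*$ is the value of $w_k$ at the minimum of $\varepsilon_k$. It has the sign of $B-2J$.*

*(ii) If $\gamma>0$ and $B=2J$, then*

$$\delta N=\frac{\Lambda(\gamma)-1}{12J^2\gamma^2(1-m_0^2)}\,T^2+o(T^2),\qquad\Lambda(\gamma)=\frac{\pi(1-m_0^2)\operatorname{artanh}m_0}{4\gamma}.\tag{21}$$

*The function $\Lambda$ is strictly decreasing and equals 1 at a unique $\gamma_*\in(0.25,\,0.3)$.*

*(iii) If $\gamma=0$ and $B<2J$, then with $v_F=\sqrt{4J^2-B^2}$,*

$$\delta N=-\frac{T^2}3\Big[\frac{\pi B\operatorname{artanh}m_0}{v_F^3}+\frac4{v_F^2(1-m_0^2)}\Big]+o(T^2).\tag{22}$$

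*(iv) If $\gamma=0$ and $B\ge2J$, then $\delta N>0$ for every $T>0$.*

Weak heating therefore raises the entropic MIN for $B>2J$ and lowers it for $0<B<2J$. At $B=2J$ it raises the MIN for $\gamma<\gamma_*$ and lowers it for $\gamma>\gamma_*$.

*Proof.* Denote the integral in (19) by $X$. From (9),

$$0\le d(n\|n(x))\le d(n\|n(x))+d(n\|n(-x))\le x^2.\tag{23}$$

In cases (i)–(iii) we have $0<m_0<1$. For $\gamma>0$ this holds because $m_0=0$ at $B=0$, while for $0<k<\pi$ the function $w_k$ increases strictly with $B$ and stays below 1. In case (iii), $m_0=(2/\pi)\arcsin(B/2J)$. In all three cases,

$$n-n_0=\langle w_kf(\beta\varepsilon_k)\rangle_k,\qquad H_2(n)-H_2(n_0)=\big[2\operatorname{artanh}m_0+o(1)\big](n-n_0).\tag{24}$$

*Case (i).* Let $\Delta=\min\varepsilon_k>0$ and $r(\beta)=\langle e^{-\beta\varepsilon_k}\rangle_k$. The minimum on $[0,\pi]$ is unique. If $B\ge2J(1-\gamma^2)$, it lies at $k=0$, where $\xi_k=B-2J$. Otherwise it lies at $\cos k=B/[2J(1-\gamma^2)]$, where $\xi_k=-B\gamma^2/(1-\gamma^2)<0$. This gives the sign of $w_*$.

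Laplace's method gives $n-n_0=[w_*+o(1)]\,r$ and $r\sim CT^\alpha e^{-\beta\Delta}$, with $C>0$ and $\alpha\in\{1/2,1/4\}$. It remains to show that $X=o(r)$. Fix a small $\eta>0$ and split the integral into three ranges.

For $|x|\le1$, we have $|n(x)-n|\le e\,r|x|$. By (2), this range contributes $O(r^2)$.

For $|x|>\beta(\Delta+\eta)$, the bound (23) gives a contribution $O(\beta^2e^{-\beta(\Delta+\eta)})=o(r)$.

In the remaining range, $|n(x)-n|\le2F(|x|)$, where $F(x)=\langle f(\beta\varepsilon_k-x)\rangle_k$. As $T\to0$, the largest value of $F$ in this range tends to the fraction of momenta with $\varepsilon_k<\Delta+\eta$. For small $\eta$, $n(x)$ therefore stays away from 0 and 1, and (2) gives $d=O(F^2)$. Here $K(x)\le3e^{-|x|}$. Since $\int e^yf(y)^2dy=1$, Minkowski's inequality gives

$$\int_{-\infty}^\infty e^{-x}F(x)^2\,dx\le r(\beta/2)^2=O(T^{2\alpha}e^{-\beta\Delta})=o(r).$$

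This proves (20).

*The integral in cases (ii) and (iii).* Write (18) as $n(x)=\int f(\beta\omega-x)\,d\mu(\omega)$. In both cases the probability measure $\mu$ has a continuous density $\varrho$ near $\omega=0$, computed below.

For small $\eta$ and $|x|\le\eta\beta$, we have

$$0\le n'(x)\le T\sup_{|\omega|\le2\eta}\varrho(\omega)+e^{-\eta\beta}.$$

So $n(x)$ stays away from 0 and 1, and $d=O(T^2x^2)$ uniformly in this range. At fixed $x$, $\beta[n(x)-n]\to\varrho(0)x$, and hence $\beta^2d\to2\varrho(0)^2x^2/(1-m_0^2)$. The range $|x|>\eta\beta$ contributes an exponentially small amount by (23). Dominated convergence and $\int_{-\infty}^\infty x^2K\,dx=2\pi^2/3$ give

$$X=\frac{4\pi^2\varrho(0)^2}{3(1-m_0^2)}\,T^2+o(T^2).\tag{25}$$

*Case (ii).* The energy vanishes only at $k=0$, where $\varepsilon_k\sim2J\gamma k$ and $w_k\sim k/(2\gamma)$. The density is $\varrho(\pm\varepsilon_k)=(1\pm w_k)/(2\pi\,\partial_k\varepsilon_k)$, so $\varrho(0)=1/(4\pi J\gamma)$. Using $\int_0^\infty yf(y)\,dy=\pi^2/12$, we find

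$$n-n_0=\frac{\pi T^2}{96J^2\gamma^3}+o(T^2).$$

Equations (24) and (25) now give (21).

At this field, the substitution $y=\cos(k/2)$ gives

$$m_0=\frac2\pi\,\frac{\arccos\gamma}{\sqrt{1-\gamma^2}}=\frac2\pi\int_0^\infty\frac{ds}{\cosh s+\gamma},$$

with the limiting value $2/\pi$ at $\gamma=1$. Thus $m_0$ is strictly decreasing and convex in $\gamma$, and equals 1 at $\gamma=0$. Each of the positive factors $(1-m_0)/\gamma$, $1+m_0$ and $\operatorname{artanh}m_0$ decreases, so $\Lambda$ decreases strictly. Substitution gives $\Lambda(0.25)\approx1.03$ and $\Lambda(0.3)\approx0.93$.

*Case (iii).* Here $\varrho(\omega)=\pi^{-1}[4J^2-(\omega-B)^2]^{-1/2}$. So $\varrho(0)=1/(\pi v_F)$ and $\varrho'(0)=-B/(\pi v_F^3)$. The Sommerfeld expansion gives $n-n_0=\pi^2\varrho'(0)T^2/6+o(T^2)$, and (22) follows from (24) and (25).

*Case (iv).* Now $n_0=0$, and $N^v_\infty\le H_2(n)\to0$. The entropy increase equals the relative entropy $S(\rho\|\Pi(\rho))$, and the measurement erases the correlation $\langle\sigma_j^x\sigma^x_{j+1}\rangle$. Pinsker's inequality therefore gives

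$$N^v_\infty\ge\tfrac12\langle\sigma_j^x\sigma_{j+1}^x\rangle^2=\tfrac12\big\langle\cos k\,\tanh(\beta\xi_k/2)\big\rangle_k^2>0.\tag{26}$$

The average is nonzero because $\tanh(\beta\xi_k/2)$ is strictly monotone in $\cos k$. ∎

At the critical field, the entropy $H_2(n)$ of the spin grows under weak heating for every $\gamma>0$. The sign change at $\gamma_*$ therefore cannot be seen in the reduced state alone. It comes from the integral in (19).

### E. Long blocks

In a pure state $N^v=S(\rho^A)=I/2$, so a locally invariant measurement destroys half of the mutual information. For a long thermal block it can destroy asymptotically all of it.

**Theorem 5.** *Fix $\gamma=0$, $T>0$ and $B\ge0$, and let $A$ consist of the first $\ell$ spins. If $\ell\to\infty$ and $L-\ell\to\infty$, then $I(\rho)-N^v\to0$ and $N^v/I(\rho)\to1$. No nondegeneracy assumption is needed.*

*Proof.* For $\gamma=0$, $G=\sigma^y\otimes t$ with the real symmetric matrix $t=\tanh(\beta M/2)$, and $\|t\|\le\theta$. Let $\psi_l$ be orthonormal eigenvectors of $t_A$ with eigenvalues $\lambda_l$, and put $y_l=t_{RA}\psi_l$. Equation (5) becomes

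$$t_s=t_R-\sum_l\frac{y_ly_l^T}{s_l+\lambda_l}.$$

Under $p_s$, the variables $1/(s_l+\lambda_l)$ are independent, with mean zero and variance $1/(1-\lambda_l^2)$.

Let $g(\nu)=H_2[(1+\nu)/2]$. For $|\nu|\le1$ and $|\nu_0|\le\theta$, Eq. (2) implies

$$g(\nu_0)+g'(\nu_0)(\nu-\nu_0)-g(\nu)\le\frac{(\nu-\nu_0)^2}{1-\theta^2}.$$

Apply this to each pair of eigenvalues of $t_s$ and $t_R$, weight it by the squared overlap of their eigenvectors, and sum. The linear term averages to zero over $s$. Therefore

$$0\le I-N^v\le\operatorname{Tr}g(t_R)-\sum_sp_s\operatorname{Tr}g(t_s)\le\frac{\sum_l\|y_l\|^4}{(1-\theta^2)^2}.\tag{27}$$

The function $\tanh(\beta\omega/2)$ is analytic near the real axis, and $M$ is tridiagonal. Polynomial approximation then gives $|t_{ij}|\le Ce^{-\kappa|i-j|}$ with $\kappa>0$, uniformly in $L$. Hence $\sum_l\|y_l\|^2=\|t_{RA}\|_2^2$ is bounded, and it suffices to show that $\max_l\|y_l\|\to0$.

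Suppose instead that $\|y_l\|$ stays above a positive constant along some sequence. Label the sites from the cut. Pass to a subsequence on which $\lambda_l$ converges and $\psi_l$ converges coordinatewise to a square-summable vector $\psi$. The entries of $t$ converge to the Fourier coefficients of $\tanh(\beta\xi_k/2)$.

By the exponential bound, $y_l$ converges in norm to the image of $\psi$ under the limit of $t_{RA}$, so $\psi\ne0$. The same bound lets us pass to the limit in $t_A\psi_l=\lambda_l\psi_l$. Thus $\psi$ is an eigenvector of the half-line Toeplitz operator with symbol $\tanh(\beta\xi_k/2)$. This contradicts the theorem of Hartman and Wintner [16]: a Toeplitz operator with a bounded, real, nonconstant symbol has no eigenvalues.

Hence $I-N^v\to0$. Pinsker's inequality gives $I\ge\frac12\langle\sigma_\ell^x\sigma^x_{\ell+1}\rangle^2$, whose limit is positive as in (26). So $N^v/I\to1$. ∎

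## IV. SUMMARY AND DISCUSSION

We have extended the study of geometric and entropic MIN from two spins to XY chains of any length. Both quantities follow from the determinant (6), evaluated at one imaginary point for $N^s$ and integrated along the real axis for $N^v$. At positive temperature only the entropic MIN survives in long chains. The thermal enhancement observed for two spins persists in the infinite chain, where the sign of the low-temperature response changes exactly at the quantum critical field. For long XX blocks, the entropic MIN asymptotically reaches its upper bound, the mutual information.

Some cases remain open. For degenerate marginals outside Theorems 2 and 5, we obtain only lower bounds. In particular, for a bulk spin at $B=0$, Eq. (19) gives the limit $B\to0^+$, and we have not proved that the $z$ axis is optimal there. At the single point $B=2J$, $\gamma=\gamma_*$, the $T^2$ term vanishes, and the sign of the response requires the next order.

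## References

[1] S. Luo and S. Fu, Phys. Rev. Lett. **106**, 120401 (2011).

[2] M.-L. Hu and H. Fan, arXiv:1201.6430.

[3] Z. Xi, X. Wang and Y. Li, arXiv:1112.0736.

[4] W.-X. Chen, Y.-X. Xie and X.-Q. Xi, arXiv:1310.7675.

[5] B. Çakmak, G. Karpat and Z. Gedik, arXiv:1206.1019; B. Çakmak, G. Karpat and F. F. Fanchini, arXiv:1502.02306.

[6] J. Maziero, H. C. Guzman, L. C. Céleri, M. S. Sarandy and R. M. Serra, arXiv:1002.3906.

[7] N. Gigena and R. Rossignoli, arXiv:1609.08695.

[8] C. Han, Y. Meir and E. Sela, arXiv:2210.10713.

[9] I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).

[10] I. Poboiko, P. Pöpperl, I. V. Gornyi and A. D. Mirlin, arXiv:2304.03138.

[11] R. Khasseh and M. A. Rajabpour, arXiv:2610.07995.

[12] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[13] I. Peschel, J. Phys. A **36**, L205 (2003).

[14] S. Bravyi, Quantum Inf. Comput. **5**, 216 (2005).

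[15] J. H. P. Colpa, J. Phys. A **12**, 469 (1979).

[16] P. Hartman and A. Wintner, Amer. J. Math. **76**, 867 (1954).
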